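\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\enu#1{\newline\makebox[8mm][l]{\rm(#1)}}
\def\bp{\noindent{\it Proof.}\ }
\def\ep{\nopagebreak\mbox{\ }\hfill\rule{2mm}{2mm}\par\medskip}
\def\A{{\mathcal A}}
\def\J{{\mathcal J}}
\def\T{{\mathbb T}}
\def\D{\Delta}
\def\eps{\varepsilon}
\def\Irr{{\rm Irr}}
\def\Tr{{\rm Tr}}
\def\supp{{\rm supp}\,}

\begin{document}

\title{\bf A short computation of the Poisson boundary\\
of the dual of $SU_q(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Izumi, Neshveyev and Tuset
that the Poisson boundary of $\widehat{SU_q(n)}$, and hence the
relative commutant for a non-trivial product-type action of $SU_q(n)$,
is the quantum flag manifold. Following Tomatsu, we invert the Poisson
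integral by an invariant mean. The range of the inverse is then found
from one identity: for a state invariant under the dual quantum group,
a certain sum of squares of matrix coefficients is zero. This replaces
the theory of coideals and of Kac subgroups in Tomatsu's proof.
\end{abstract}

\section*{Introduction}

Random walks on duals of compact groups go back to Biane~\cite{Bi}.
Izumi~\cite{I} developed their boundary theory for quantum groups in
order to explain why product-type actions can fail to be minimal. He
identified the relative commutant of the fixed point algebra with the
algebra of bounded harmonic elements, and showed that for $SU_q(2)$ it
is the standard quantum sphere. The case of $SU_q(n)$ was settled by
Izumi, Neshveyev and Tuset~\cite{INT}. Our aim is to give a simpler
proof of their result, which has the following two forms. Throughout,
$0<q<1$ and $n\ge2$.

\medskip
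\noindent{\bf Theorem A} {\it Let $\alpha$ be a non-trivial
product-type action of $SU_q(n)$ on an ITPFI factor $N$. Then there is
an $SU_q(n)$-equivariant isomorphism
$L^\infty(SU_q(n)/\T^{n-1})\cong(N^\alpha)'\cap N$. It intertwines the
actions of $\widehat{SU_q(n)}$ as well, whenever the action on
$(N^\alpha)'\cap N$ is defined.}

\medskip
\noindent{\bf Theorem B} {\it Let $G$ be $SU_q(n)$ or the
$q$-deformation of a quotient of $SU(n)$, with maximal torus $T$, and
let $\phi$ be a normal $G$-invariant generating state on
$l^\infty(\hat G)$. Then there is a $G$- and $\hat G$-equivariant
isomorphism of $L^\infty(G/T)$ onto the Poisson boundary
$H^\infty(\hat G,\phi)$.}
\medskip

The isomorphism in Theorem~B is Izumi's Poisson integral $\Theta$.
In~\cite{INT} its multiplicativity is derived from the convergence of
Berezin transforms, which is proved by induction along a chain of
quantum subgroups and by solving a $q$-difference equation.
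Surjectivity is obtained there by comparing spectral multiplicities.

The closest work to ours, and the simplest earlier proof we know, is
that of Tomatsu~\cite{T}. He constructs an inverse $\Lambda$ of
$\Theta$ from an invariant mean on $\hat G$, which realizes the
boundary as a coideal in $L^\infty(G)$. The main work is to identify
this coideal, and it takes three steps. First he characterizes the
coideals that are quotients by quantum subgroups; this is the first
main theorem of~\cite{T}. Then he shows that the subgroup in question
is the maximal one of Kac type. Finally he shows that for
$q$-deformations this subgroup is the torus. A categorical
generalization was later developed by Neshveyev and
Yamashita~\cite{NY1,NY2}.

We keep Tomatsu's map $\Lambda$ and dispense with all three steps. The
operator $\Lambda\Theta$ is convolution by a $\hat G$-invariant state
$\psi$ on $C(G)$. Let $(v_{ij})$ be a unitary representation, written
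in a basis in which the Woronowicz character is diagonal with entries
$\rho_i$. One substitution into the invariance condition gives
$$
\sum_{i,j}\Big(1-\frac{\rho_i}{\rho_j}\Big)^2\psi(v_{ij}^*v_{ij})=0.
$$
For the fundamental representation of $SU_q(n)$ the numbers $\rho_i$
are distinct, and this is the only way in which $q\ne1$ enters. It
follows that $\psi$ is concentrated on the diagonal matrices, so that
$\Lambda\Theta$ is the average over the torus.

The vanishing expressed by this identity is not itself new. It can be
deduced by combining two results on invariant states: they are KMS
states for the scaling group~\cite[Lemma~5.2]{KKSV}, and they are
traces~\cite{AS}. We use neither. Our point is that the vanishing
takes a few lines to prove, and that it identifies the boundary
directly.

Theorem~B is proved in Sections~\ref{s2} and~\ref{s3}. We assume only
the basic theory of compact quantum groups and three textbook facts
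about $SU_q(n)$, all recalled in Section~\ref{s1}. Amenability,
ergodicity of the boundary and the passage from Theorem~B to Theorem~A
are known, but we include their proofs.

\section{Preliminaries}\label{s1}

Our conventions agree with those of~\cite{INT}; for the general theory
see~\cite{NT}. Let $G$ be a compact quantum group, $\A(G)$ its Hopf
$*$-algebra of matrix coefficients, $\eps$ the counit and $\varphi$
the Haar state. The norm closure $C(G)$ and the weak closure
$L^\infty(G)$ are taken in the GNS representation
$(H_\varphi,\xi_\varphi)$, and $\varphi$ is faithful on both. A
unitary representation $V$ satisfies
$(\D\otimes\iota)(V)=V_{13}V_{23}$, and the tensor product is
$V\times V'=V_{12}V'_{13}$.

For each $s\in\Irr(G)$ fix a representative $U^s$ acting on $H_s$. The
trivial class is denoted by $0$ and the conjugate of $s$ by $\bar s$.
The algebra $l^\infty(\hat G)$ is the W$^*$-direct sum of the algebras
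$B(H_s)$, whose units we denote by $I_s$. Its counit $\hat\eps$ is the
projection onto $B(H_0)=\mathbb C$. We represent $l^\infty(\hat G)$ on
$H_\varphi$ in the usual way, so that the multiplicative unitary,
defined by
$W^*(\xi\otimes a\xi_\varphi)=\D(a)(\xi\otimes\xi_\varphi)$, lies in
$L^\infty(G)\otimes l^\infty(\hat G)$ and
\begin{equation}\label{eW}
(\D\otimes\iota)(W)=W_{13}W_{23},\quad
(\iota\otimes\hat\D)(W)=W_{12}W_{13},\quad
\hat\D(x)=W(x\otimes1)W^*.
\end{equation}
Every unitary representation has the form $V=(\iota\otimes\pi_V)(W)$
for a normal representation $\pi_V$ of $l^\infty(\hat G)$. We write
$\hat\D_V=(\iota\otimes\pi_V)\hat\D$. The quantum groups $G$ and
$\hat G$ act on $L^\infty(G)$ by $\D$ and $\hat\Phi$, and on
$l^\infty(\hat G)$ by $\Phi$ and $\hat\D$, where
$$
\hat\Phi(a)=W(a\otimes1)W^*,\qquad \Phi(x)=W^*(1\otimes x)W.
$$

Let $\rho$ be the Woronowicz character. It is positive and
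$\hat\D(\rho)=\rho\otimes\rho$. A finite dimensional unitary
representation $V=(v_{ij})$ will always be written in an orthonormal
basis in which $\pi_V(\rho)$ is diagonal, with entries $\rho_i>0$.
Unitarity of the conjugate representation then reads
\begin{equation}\label{eU}
\sum_i\rho_iv_{ik}v_{il}^*=\delta_{kl}\rho_k1,\qquad
\sum_k\rho_k^{-1}v_{ik}^*v_{jk}=\delta_{ij}\rho_i^{-1}1.
\end{equation}
The state $\phi_V(x)=\Tr\,\pi_V(x\rho^{-1})/\Tr\,\pi_V(\rho^{-1})$ on
$l^\infty(\hat G)$ depends only on the class of $V$. With
$\phi_s=\phi_{U^s}$, the orthogonality relations give
\begin{equation}\label{eE}
(\varphi\otimes\iota)\Phi(x)=\sum_s\phi_s(x)I_s.
\end{equation}

A normal state $\phi$ on $l^\infty(\hat G)$ is $G$-invariant, meaning
that $(\iota\otimes\phi)\Phi=\phi(\cdot)1$, exactly when
$\phi=\sum_s\phi(I_s)\phi_s$. States are multiplied by the rule
$\phi\phi'=(\phi\otimes\phi')\hat\D$, so that
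$\phi_s\phi_t=\phi_{U^s\times U^t}$. Put
$\supp\phi=\{s\mid\phi(I_s)>0\}$, and call $\phi$ generating if the
sets $\supp\phi^k$, $k\ge1$, cover $\Irr(G)$. The Markov operators
$P_\phi=(\phi\otimes\iota)\hat\D$ satisfy
$P_\phi P_{\phi'}=P_{\phi'\phi}$. The Poisson boundary~\cite{I} is the
space $H^\infty(\hat G,\phi)$ of harmonic, that is, $P_\phi$-fixed
elements, with the actions $\Phi$ and $\hat\D$ and the product
$$
x\cdot y=s^*\hbox{-}\lim_{k\to\infty}\frac1k\sum_{l=0}^{k-1}
P_\phi^l(xy).
$$

\medskip

Let $U=(u_{ij})$ be the fundamental representation of $SU_q(n)$, and
$\T^{n-1}$ the group of diagonal matrices
$t={\rm diag}(t_1,\ldots,t_n)$ in $SU(n)$. We need the following
facts, see~\cite{W,KS}. The first two are read off from the defining
relations.
\begin{itemize}
\item[(a)] The $u_{ij}$ generate $\A(SU_q(n))$ as an algebra, and each
$t\in\T^{n-1}$ defines a $*$-character
$\chi_t(u_{ij})=\delta_{ij}t_j$. Modulo the ideal $\J$ generated by
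the $u_{ij}$ with $i\ne j$, the elements $u_{ii}$ commute and have
product~$1$. Hence $\J=\bigcap_t\ker\chi_t$.
\item[(b)] $\pi_U(\rho)={\rm diag}(q^{1-n},q^{3-n},\ldots,q^{n-1})$.
In particular, $\rho_1>\ldots>\rho_n$.
\item[(c)] The fusion rules of $SU_q(n)$ are those of $SU(n)$, with
$U$ corresponding to $\mathbb C^n$.
\end{itemize}

The right translations $\gamma_t=(\iota\otimes\chi_t)\D$ preserve
$\varphi$, so they define an action of $\T^{n-1}$ on
$L^\infty(SU_q(n))$. A proper normal subgroup $\Gamma$ of $SU(n)$ is
central. The $q$-deformation $G$ of $SU(n)/\Gamma$ is obtained by
taking the fixed points of $\gamma_t$, $t\in\Gamma$. Its irreducible
representations are those whose classical counterparts are trivial on
$\Gamma$. In particular, $U^{\times n}$ is a representation of $G$.
{\it Until Section~\ref{s4}, $G$ denotes one of these quantum groups.}
(For the trivial quotient there is nothing to prove.)

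The maximal torus of $G$ is $T=\T^{n-1}/\Gamma$. The algebra
$L^\infty(G/T)=L^\infty(SU_q(n)/\T^{n-1})$ is the range of the
$\varphi$-preserving conditional expectation $E_T=\int\gamma_t\,dt$ on
$L^\infty(G)$, and we put $\A(G/T)=E_T(\A(G))\subset\A(G)$. As
$(\gamma_t\otimes\iota)(W)=W(1\otimes w_t)$ for the unitary
$w_t=(\chi_t\otimes\iota)(W)$, we have
\begin{equation}\label{eT}
\D\gamma_t=(\iota\otimes\gamma_t)\D,\qquad
\hat\Phi\gamma_t=(\gamma_t\otimes\iota)\hat\Phi.
\end{equation}
Thus both actions restrict to $L^\infty(G/T)$.

\medskip

The next lemma is the familiar extreme point argument behind the
Choquet--Deny theorem~\cite{CD}.

\begin{lem}\label{ext}
Let $X$ be an operator system and $F\colon X\to X$ a unital positive
map. If $\iota-cF$ is positive for some $c>0$, then $F=\iota$.
\end{lem}

\bp We may assume $c<1$. Then $\iota=cF+(1-c)F'$ with $F'$ unital and
positive, so $\omega F=\omega$ for every extreme state $\omega$ of
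$X$. By the Krein--Milman theorem such states separate points. \ep

The remainder of this section is needed only for Theorem~A. A
product-type action is given by a unitary representation $Y$ of
$SU_q(n)$ on a Hilbert space $H$, possibly infinite dimensional, and a
faithful normal state $\tilde\phi$ on $B(H)$ invariant under
$a\mapsto Y^*(1\otimes a)Y$. Let
$(N,\nu)=\bigotimes_{-\infty}^{-1}(B(H),\tilde\phi)$, let
$N_k\cong B(H^{\otimes k})$ be the product of the last $k$ factors,
and put $Y_k=Y^{\times k}$. The action is
$\alpha(a)=Y_k^*(1\otimes a)Y_k$ for $a\in N_k$.

Suppose $\alpha$ is non-trivial. The set of irreducible components of
the $Y_k$, $k\ge1$, is closed under taking components of tensor
products. By (c) it is also closed under conjugation, since the top
exterior power of a finite dimensional representation of $SU(n)$ is
trivial. By the Peter--Weyl theorem for $SU(n)$ it is therefore
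$\Irr(G)$ for some $G$ as above. We regard $Y$ as a representation of
$G$. Then $\phi=\tilde\phi\pi_Y$ is a $G$-invariant generating state.

The homomorphisms $j_k=\pi_{Y_k}\colon l^\infty(\hat G)\to N_k$ and
the $\nu$-preserving conditional expectations $E_k\colon N\to N_k$ are
$G$-equivariant. The kernel of $j_k$ consists of the elements
vanishing on $\supp\phi^k$, and $j_{k+1}=(\pi_Y\otimes j_k)\hat\D$
gives $E_kj_{k+1}=j_kP_\phi$. So for harmonic $x$ the sequence
$\{j_k(x)\}_k$ is a bounded martingale. Denote its strong$^*$ limit by
$j_\infty(x)$. The following result is due to Izumi~\cite{I}.

\begin{prop}\label{comm}
The map $j_\infty$ is a $G$-equivariant isomorphism of
$H^\infty(\hat G,\phi)$ onto $M=(N^\alpha)'\cap N$.
\end{prop}

\bp We have $E_k(N^\alpha)=N_k^\alpha$, and the commutant of
$N_k^\alpha$ in $N_k$ is the image of $j_k$. Hence $y\in N$ lies in
$M$ if and only if $E_k(y)$ lies in the image of $j_k$ for all $k$.
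Thus $j_\infty$ maps into $M$. It is equivariant, and it is injective
because $\phi$ is generating. It is multiplicative because
$$
E_k(j_\infty(x)j_\infty(x'))=\lim_lE_kj_{k+l}(xx')
=\lim_lj_kP_\phi^l(xx')=j_k(x\cdot x').
$$

For $y\in M$ write $E_k(y)=j_k(x_k)$, with $x_k$ supported on
$\supp\phi^k$. Let $l$ be such that $c=\phi^l(I_0)>0$. Then
$P_\phi(x_{k+l+1})-x_{k+l}\in\ker j_{k+l}\subset\ker j_k$, so
$\{j_k(x_{k+l})\}_k$ is a bounded martingale. Let $F(y)\in M$ be its
limit. The map $F$ is unital and positive, and for $y\ge0$ we have
$E_k(y)=j_kP_\phi^l(x_{k+l})\ge c\,j_k(x_{k+l})$, whence
$y\ge cF(y)$. By Lemma~\ref{ext}, $F=\iota$. In other words, $x_k$ and
$x_{k+l}$ agree on $\supp\phi^k$ whenever $0\in\supp\phi^l$.

If $s\in\supp\phi^k\cap\supp\phi^{k'}$, choose $p$ with
$\bar s\in\supp\phi^p$. Taking $l=k'+p$ and $l=k+p$ we get
$x_kI_s=x_{k+k'+p}I_s=x_{k'}I_s$. Hence there is a single
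$x\in l^\infty(\hat G)$ with $E_k(y)=j_k(x)$ for all $k$. Then
$j_kP_\phi(x)=j_k(x)$ for all $k$, so $x$ is harmonic and
$y=j_\infty(x)$. \ep

We let $\hat G$ act on $M$ through $j_\infty$, as is done in the proof
of Theorem~A in~\cite{INT}. This action can also be described by means
of the crossed product, and for completeness we check that the two
descriptions agree, condensing the argument of~\cite[Section~1]{INT}.

The algebra $G\ltimes N$ is generated by $l^\infty(\hat G)\otimes1$
and $\alpha(N)$. The dual action $\hat\alpha$ sends $x\otimes1$ to
$\hat\D(x)\otimes1$ and $\alpha(a)$ to $1\otimes\alpha(a)$. It is
turned into a right action by the formula
$(\iota\otimes\hat R)(\hat\alpha(\cdot)_{21})$, where $\hat R$ is the
unitary antipode; the antipode is
$\hat S=\rho^{1/2}\hat R(\cdot)\rho^{-1/2}$. Put
$\Omega=\xi_\varphi\otimes\xi_\nu$, define an isometry $Q$ on $H_\nu$
by $Qa\xi_\nu=\alpha(a)\Omega$, and let
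$\theta(z)=J_\nu Q^*z^*QJ_\nu$. When $\theta$ maps
$\alpha(N)'\cap(G\ltimes N)$ bijectively onto $M$, it carries the dual
action over to $M$. By the next lemma the result is the action defined
by $j_\infty$.

\begin{lem}\label{dual}
There is a $\hat G$-equivariant linear map
$z\colon H^\infty(\hat G,\phi)\to\alpha(N)'\cap(G\ltimes N)$ with
$\theta z=j_\infty$.
\end{lem}

\bp The elements $(\iota\otimes j_k)\hat\D(x)$ and $1\otimes a$,
$a\in N_k$, generate $l^\infty(\hat G)\otimes N_k$, and the map
$Y_k^*(\cdot)Y_k$ sends them to $x\otimes1$ and $\alpha(a)$. So it
takes this algebra into $G\ltimes N$ and intertwines
$\hat\D\otimes\iota$ with $\hat\alpha$. As $\hat R$ flips $\hat\D$,
the map $z_k(x)=Y_k^*(\hat R(x)\otimes1)Y_k$ is equivariant for the
right actions. Its range commutes with $\alpha(N_k)$. Let $z$ be a
pointwise weak$^*$ limit point of $\{z_k\}_k$. It is equivariant, and
its range commutes with $\alpha(N)$.

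Let $x$ be finitely supported. By the definition of $W$ we have
$(x\otimes1)Y_k\Omega=(1\otimes j_k\hat S^{-1}(x))Y_k\Omega$. The
density matrix of the invariant state $\tilde\phi$ is
$\pi_Y(\rho^{-1})$ times an intertwiner, so
$j_k\hat S^{-1}\hat R(x)=j_k(\rho^{-1/2}x\rho^{1/2})
=\sigma^\nu_{-i/2}(j_k(x))$. Hence, for $a\in N_k$,
$$
z_k(x)Qa\xi_\nu=Y_k^*(\hat R(x)\otimes a)Y_k\Omega
=Qa\sigma^\nu_{-i/2}(j_k(x))\xi_\nu
=QJ_\nu j_k(x)^*J_\nu a\xi_\nu.
$$
By normality the two ends agree for every $x$. For harmonic $x$ we get
in the limit $Q^*z(x)Q=J_\nu j_\infty(x)^*J_\nu$, that is,
$\theta z(x)=j_\infty(x)$. \ep

\section{Poisson integral and invariant states}\label{s2}

Fix a normal $G$-invariant generating state $\phi$ on
$l^\infty(\hat G)$. The Poisson integral is the normal unital
completely positive (ucp) map
$$
\Theta=(\varphi\otimes\iota)\hat\Phi\colon L^\infty(G)\to
l^\infty(\hat G).
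$$
In this section we find a left inverse for it on $L^\infty(G/T)$. We
begin with its formal properties, cf.~\cite{I}.

\begin{lem}\label{theta}
We have
\enu{i} $\Phi\Theta=(\iota\otimes\Theta)\D$ and
$\hat\D\Theta=(\Theta\otimes\iota)\hat\Phi$;
\enu{ii} $P_\phi\Theta=\Theta$;
\enu{iii} $\Theta E_T=\Theta$.
\end{lem}

\bp By (\ref{eW}),
$$
(\D\otimes\iota)\hat\Phi(a)
=W_{13}\big((\iota\otimes\hat\Phi)\D(a)\big)W_{13}^*,\qquad
(\iota\otimes\hat\D)\hat\Phi=(\hat\Phi\otimes\iota)\hat\Phi.
$$
To get (i), apply $\varphi$ to the second leg of the first identity
and to the first leg of the second. Applying $\varphi\otimes\phi$ to
$\Phi\Theta=(\iota\otimes\Theta)\D$ gives $\phi\Theta=\varphi$. Hence
$P_\phi\Theta=(\phi\Theta\otimes\iota)\hat\Phi=\Theta$, which is (ii).
Part (iii) follows from (\ref{eT}) and $\varphi\gamma_t=\varphi$. \ep

A state $\psi$ on $C(G)$ is called $\hat G$-invariant if
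$(\psi\otimes\iota)(V(a\otimes1)V^*)=\psi(a)1$ for every finite
dimensional unitary representation $V$ of $G$. In coordinates,
\begin{equation}\label{einv}
\sum_k\psi(v_{ik}av_{jk}^*)=\delta_{ij}\psi(a),\qquad a\in C(G).
\end{equation}
The following computation is the heart of the proof.

\begin{lem}\label{key}
If $\psi$ is $\hat G$-invariant, then $\psi(v_{il}^*v_{il})=0$
whenever $\rho_i\ne\rho_l$.
\end{lem}

\bp Set $p_{il}=\psi(v_{il}^*v_{il})\ge0$ and $r_{il}=\rho_i/\rho_l$.
Fix $l$, put $a=\rho_i\rho_jv_{il}^*v_{jl}$ in (\ref{einv}), and sum
over $i$ and $j$. By the first relation in (\ref{eU}),
$$
\sum_i\rho_i^2p_{il}
=\sum_k\psi\Big(\Big(\sum_i\rho_iv_{ik}v_{il}^*\Big)
\Big(\sum_j\rho_jv_{jl}v_{jk}^*\Big)\Big)=\rho_l^2.
$$
Thus $\sum_ir_{il}^2p_{il}=1$. The second relation in (\ref{eU}) gives
$\sum_lr_{il}p_{il}=1$, and unitarity of $V$ gives $\sum_ip_{il}=1$.
Therefore, with $d=\dim V$,
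$$
\sum_{i,l}(1-r_{il})^2p_{il}=d-2d+d=0,
$$
and every term of this sum must vanish. \ep

\begin{prop}\label{torus}
Every $\hat G$-invariant state $\psi$ on $C(G)$ agrees with $\eps$ on
$\A(G/T)$.
\end{prop}

\bp Extend $\psi$ in any way to a state on $C(SU_q(n))$. It vanishes
on the left ideal $L=\{a\mid\psi(a^*a)=0\}$. For a word
$w=u_{i_1j_1}\ldots u_{i_kj_k}$ put
$r(w)=\prod_{l=1}^k\rho_{i_l}/\rho_{j_l}$.

We claim that $w\in L$ if $r(w)\ne1$. When $n$ divides $k$, this is
Lemma~\ref{key} for the representation $U^{\times k}$ of $G$.
Moreover, the claim for length $k+1$ implies the claim for length $k$.
Indeed, take $j=1$ if $r(w)<1$ and $j=n$ if $r(w)>1$. Then
$r(u_{ij}w)\ne1$ for all $i$ by (b), while
$w^*w=\sum_i(u_{ij}w)^*(u_{ij}w)$.

If a word contains an off-diagonal letter, then by (b) its tail
starting at the last such letter has $r\ne1$. So the word lies in $L$.
Thus $\psi$ vanishes on $\J$. Finally, for $a\in\A(G/T)$ we have
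$\chi_t(a)=\eps\gamma_t(a)=\eps(a)$ for all $t$, so
$a-\eps(a)1\in\J$ by (a). \ep

The invariant state to which we apply this comes from an invariant
mean. The existence of a mean is well known; the first half of the
proof below is Banica's argument~\cite{Ba}.

\begin{lem}\label{mean}
There is a state $m$ on $l^\infty(\hat G)$ such that
$(m\otimes\iota)\hat\D_V(x)=m(x)1$ for all $x$ and all finite
dimensional unitary representations $V$ of $G$.
\end{lem}

\bp Let $h=\sum_i(u_{ii}+u_{ii}^*)$. The moment $\varphi(h^k)$ is the
multiplicity of the trivial representation in
$(U\oplus\overline U)^{\times k}$. By (c), $h$ has the same
distribution as $2\,{\rm Re}\,\Tr$ on $SU(n)$, so its spectrum
contains $2n$. Take a state $\omega$ on $C(SU_q(n))$ with
$\omega(h)=2n$. Since
$$
\sum_{i,j}(u_{ij}-\delta_{ij})^*(u_{ij}-\delta_{ij})=2n-h,
$$
we get $\omega(au_{ij})=\delta_{ij}\omega(a)$ for all $a$. Hence
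$\omega$ is a character extending $\eps$.

Extend $\omega|_{C(G)}$ to a state $m$ on $B(H_\varphi)$. Then $C(G)$
lies in the multiplicative domain of $m$. By (\ref{eW}) the entries of
$\hat\D_V(x)$ are $\sum_kv_{ik}xv_{jk}^*$, and $m$ sends them to
$\delta_{ij}m(x)$. \ep

Although $m$ is not normal, the slice map $\iota\otimes m$ on
$L^\infty(G)\otimes l^\infty(\hat G)$ is well defined by
$\omega((\iota\otimes m)(X))=m((\omega\otimes\iota)(X))$ for
$\omega\in L^\infty(G)_*$. It is a ucp $L^\infty(G)$-bimodule map,
being a pointwise weak$^*$ limit of slices by normal states. As
in~\cite{T}, define a ucp map
$$
\Lambda=(\iota\otimes m)\Phi\colon l^\infty(\hat G)\to L^\infty(G).
$$

\begin{prop}\label{left}
We have $\Lambda\Theta=E_T$ on $L^\infty(G)$.
\end{prop}

\bp By Lemmas~\ref{theta}(i) and~\ref{mean} the state $\psi=m\Theta$
is $\hat G$-invariant:
$$
(\psi\otimes\iota)(V(a\otimes1)V^*)
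=(m\otimes\iota)\hat\D_V\Theta(a)=\psi(a)1.
$$
Let $a\in\A(G/T)$. Then $\D(a)\in\A(G)\otimes\A(G/T)$ by (\ref{eT}),
so Lemma~\ref{theta}(i) and Proposition~\ref{torus} give
$$
\Lambda\Theta(a)=(\iota\otimes\psi)\D(a)=(\iota\otimes\eps)\D(a)=a.
$$
Since $\Theta=\Theta E_T$, it follows that $\Lambda\Theta=E_T$ on
$\A(G)$.

For any $a\in L^\infty(G)$ we have
$\varphi\Lambda\Theta(a)=m\Theta((\varphi\otimes\iota)\D(a))
=\varphi(a)$. So $\Lambda\Theta$ and $E_T$ are $\varphi$-preserving
ucp maps, and by the Schwarz inequality they are contractions for the
norm $\varphi(a^*a)^{1/2}$. As $\A(G)$ is dense in this norm, they
coincide. \ep

\section{Integral representation of harmonic elements}\label{s3}

We now show that a harmonic element $x$ is the Poisson integral of
$\Lambda(x)$. This half of the argument follows the approach
of~\cite{T}. The first lemma is the ergodicity of the action of $G$ on
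the boundary, which is due to Hayashi~\cite{H}, see also~\cite{INT}.

\begin{lem}\label{erg}
If $x\in H^\infty(\hat G,\phi)$, then
$(\varphi\otimes\iota)\Phi(x)=\hat\eps(x)1$. In particular,
$\varphi\Lambda(x)=\hat\eps(x)$.
\end{lem}

\bp The fusion rules are commutative, so each $P_{\phi_s}$ commutes
with $P_\phi$ and preserves the operator system
$H^\infty(\hat G,\phi)$. On this space
$\iota=P_\phi^k=\sum_s\phi^k(I_s)P_{\phi_s}$ for every $k$. As $\phi$
is generating, Lemma~\ref{ext} gives $P_{\phi_s}(x)=x$ for all $s$.
Applying $\hat\eps$ we get $\phi_s(x)=\hat\eps(x)$, and (\ref{eE})
finishes the proof. \ep

\begin{prop}\label{right}
We have $\Theta\Lambda(x)=x$ for all $x\in H^\infty(\hat G,\phi)$.
\end{prop}

\bp Let $V$ be a finite dimensional unitary representation of $G$. By
(\ref{eW}),
$$
V_{13}\big((\iota\otimes\hat\D_V)\Phi(x)\big)V_{13}^*
=(\Phi\otimes\iota)\hat\D_V(x).
$$
Apply $m$ to the second leg. By the bimodule property of
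$\iota\otimes m$ and Lemma~\ref{mean} we obtain
$$
V(\Lambda(x)\otimes1)V^*=(\Lambda\otimes\iota)\hat\D_V(x).
$$
The entries of the matrix $\hat\D_V(x)$ are harmonic, since
$(P_\phi\otimes\iota)\hat\D=\hat\D P_\phi$. So applying $\varphi$ to
the first leg and using Lemma~\ref{erg} we get
$$
\pi_V\Theta\Lambda(x)=(\hat\eps\otimes\iota)\hat\D_V(x)=\pi_V(x).
$$
As $V$ is arbitrary, $\Theta\Lambda(x)=x$. \ep

\begin{thm}\label{main}
The Poisson integral is a $G$- and $\hat G$-equivariant
$*$-isomorphism of $L^\infty(G/T)$ onto $H^\infty(\hat G,\phi)$, with
inverse $\Lambda$.
\end{thm}

\bp By Lemma~\ref{theta}, $\Theta$ is equivariant and takes harmonic
values. For harmonic $x$, Propositions~\ref{right} and~\ref{left} give
$\Lambda(x)=\Lambda\Theta\Lambda(x)=E_T\Lambda(x)\in L^\infty(G/T)$.
By the same two propositions, $\Theta$ and $\Lambda$ are mutually
inverse bijections between $L^\infty(G/T)$ and
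$H^\infty(\hat G,\phi)$.

Multiplicativity now follows from the Schwarz inequality. Let
$a\in L^\infty(G/T)$ and $x=\Theta(a)$. We have
$x^*x\le P_\phi(x^*x)$ and $x^*x\le\Theta(a^*a)$. So the sequence
$P_\phi^k(x^*x)$ increases to a harmonic element $y$ with
$x^*x\le y\le\Theta(a^*a)$. Then
$$
a^*a=\Lambda(x)^*\Lambda(x)\le\Lambda(x^*x)\le\Lambda(y)
\le\Lambda\Theta(a^*a)=a^*a,
$$
whence $y=\Theta\Lambda(y)=\Theta(a^*a)$. By polarization,
\begin{equation}\label{emult}
s^*\hbox{-}\lim_{k\to\infty}P_\phi^k(\Theta(b)\Theta(a))=\Theta(ba)
\quad\hbox{for}\ a,b\in L^\infty(G/T).
\end{equation}
Thus $\Theta(b)\cdot\Theta(a)=\Theta(ba)$. \ep

This proves Theorem~B. For Theorem~A, let $G$ and $\phi$ be associated
with $\alpha$ as in Section~\ref{s1}. By Theorem~\ref{main} and
Proposition~\ref{comm}, the map $j_\infty\Theta$ is an isomorphism of
$L^\infty(SU_q(n)/\T^{n-1})=L^\infty(G/T)$ onto $(N^\alpha)'\cap N$.
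It intertwines $\D$ with $\alpha$, so it is $SU_q(n)$-equivariant. It
is also $\hat G$-equivariant, and by Lemma~\ref{dual} this holds for
either description of the action on the relative commutant. The action
of $\widehat{SU_q(n)}$ is defined only if $G=SU_q(n)$, as is the case
for faithful $\alpha$, so the last assertion of Theorem~A follows.

\section{Concluding remarks}\label{s4}

Berezin transforms played no role above, but their convergence can be
recovered. The transforms $B_s$ of~\cite{INT} are the $G$-equivariant
ucp maps on $L^\infty(G)$ determined by
$\varphi(bB_s(a))=\phi_s(\Theta(b)\Theta(a))$. For
$a\in L^\infty(G/T)$ and $b\in L^\infty(G)$, applying $\hat\eps$ to
(\ref{emult}) gives
$$
\sum_s\phi^k(I_s)\varphi(bB_s(a))
=\phi^k(\Theta(E_T(b))\Theta(a))\to\varphi(E_T(b)a)=\varphi(ba).
$$
So $\sum_s\phi^k(I_s)B_s(a)\to a$ weakly. On $C(G/T)$ the convergence
is in norm, since these contractions preserve the finite dimensional
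spectral subspaces. We have not reproved the auxiliary theorem
of~\cite{INT} on uniqueness of stationary states on $C(G/T)$. It is
not needed, because the mean supplies a state that is invariant rather
than merely stationary.

\medskip

The same argument gives Tomatsu's general theorem~\cite{T}. Let $G$ be
any compact quantum group with bounded counit and commutative fusion
rules, and $\phi$ a normal invariant generating state. Let $\J$ be the
left ideal of $\A(G)$ generated by all the coefficients $v_{ij}$ with
$\rho_i\ne\rho_j$. It is two-sided: a product $v_{ij}v'_{kl}$ either
ends in a generator, or is itself a generator coming from
$V\times V'$. Since the square of the antipode multiplies $v_{ij}$ by
$\rho_i/\rho_j$, the quotient map $\pi\colon\A(G)\to\A(G)/\J=\A(K)$
defines the maximal Kac subgroup $K$. By Lemma~\ref{key}, invariant
states vanish on $\J$, so they agree with $\eps$ on $\A(G/K)$. As $K$
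is of Kac type, the trace $\varphi_K\pi$ satisfies (\ref{einv}).
Therefore the conditional expectation
$E_K=(\iota\otimes\varphi_K\pi)\D$ commutes with $\hat\Phi$, and
$\Theta E_K=\Theta$. With $E_K$ in place of $E_T$, the proofs of
Proposition~\ref{left} and of Section~\ref{s3} apply unchanged and
show that $\Theta\colon L^\infty(G/K)\to H^\infty(\hat G,\phi)$ is an
isomorphism.

\end{document}
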